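\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\title{Short answers to two questions of James}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short elementary proofs of the two main theorems of Qian, Tang and Yan on octonionic Stiefel spaces. As a supplement, we settle the remaining cases of the two questions of I. M. James.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}\label{sec1}

Over $\R$, $\mathbb{C}$ or $\mathbb{H}$, a compact Lie group acts transitively on the orthonormal $k$-frames. Hence these frames form a manifold, and forgetting some of their vectors defines a fiber bundle. This reasoning is not available over the octonions. With $\langle x,y\rangle_{\Oc}=\sum_s x_s\overline{y_s}$ for $x,y\in\Oc^n$, James \cite{Ja58} considered in 1958 the space
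$$V_k(\Oc^n):=\{(v_1,\cdots,v_k)\in(\Oc^n)^k~|~\langle v_i,v_j\rangle_{\Oc}=\delta_{ij}\}$$
and the projection
$$\pi: V_k(\Oc^n)\rightarrow V_q(\Oc^n),\qquad 1\leqslant q<k\leqslant n,$$
which keeps the last $q$ vectors. He posed two \textbf{Questions}:
\begin{itemize}
\item[(1)] Is $\pi$ a fiber map?
\item[(2)] Is $V_k(\Oc^n)$ a manifold?
\end{itemize}

James answered both affirmatively for $k=2$. Qian, Tang and Yan \cite{QTY} then obtained two main theorems, one for each question. More recently, Huo, Ren and Xu \cite{HRX} studied the same questions for a modified notion of frame. We keep the definition of James, and our purpose is to simplify the proofs of both theorems of \cite{QTY}.

The first of them, \cite[Theorem 1.1]{QTY}, is the case $q=k-1$ of the following

\begin{thm}\label{fiber}
For $2\leqslant q<k\leqslant n$, the projection $\pi:V_k(\Oc^n)\rightarrow V_q(\Oc^n)$ does not have the path lifting property. In particular, it is not a Serre fibration.
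\end{thm}

The proof in \cite{QTY} solves an octonionic linear system in order to identify two fibers with spheres of different dimensions. It then joins their base points by means of James' theorem on $V_2(\Oc^2)$, and appeals to the homotopy invariance of the fibers of a fibration. We need none of these steps. We write down one path, and a comparison of absolute values shows that it cannot be lifted.

The second theorem concerns a family of spaces containing $V_3(\Oc^n)$. Let $m\geqslant1$, and let $E_1,\cdots,E_{m-1}$ be skew-symmetric endomorphisms of $\R^l$ with $E_iE_j+E_jE_i=-2\delta_{ij}I$. Following \cite{QTY}, denote by $\Omega_{l,m}$ the set of orthonormal triples $(\ba,\bb,\bc)$ in $\R^l$ such that
$$\langle\ba,E_i\bb\rangle=\langle\bb,E_i\bc\rangle=\langle\bc,E_i\ba\rangle=0,\qquad i=1,\cdots,m-1.$$

\begin{thm}[{\cite[Theorem 1.2]{QTY}}]\label{omega}
If $\Omega_{l,m}\neq\varnothing$, then it is a closed smooth submanifold of $\R^{3l}$, its dimension is $3(l-m-1)$, and its normal bundle is trivial.
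\end{thm}

As in \cite{QTY}, we apply the regular value theorem to the defining equations. There, regularity is obtained by computing and decomposing a Gram matrix of order $3m-3$. Here it follows from the fact that three operators anticommute.

Let $E_i$ be left multiplication on $\Oc^n$ by the imaginary unit $e_i$, $i=1,\cdots,7$. Then $\langle x,E_iy\rangle$ is the $e_i$-component of $\langle x,y\rangle_{\Oc}$, so that $\Omega_{8n,8}=V_3(\Oc^n)$. This recovers

\begin{cor}[\cite{QTY}]\label{v3}
For $n\geqslant2$, $V_3(\Oc^n)$ is a closed smooth manifold of dimension $3(8n-9)$.
\end{cor}

\begin{rem}
Two ingredients of our proof of Theorem \ref{fiber} are borrowed. That $\Oc^2$ contains three, and even four, orthonormal vectors was observed by Huo and Ren \cite[Section 4]{HR} and in \cite[Remarks 1.1, 1.2]{QTY}; our frames are variants of theirs. The rescaling of coordinates which produces our path occurs in the proof of \cite[Lemma 3.5]{QTY}, where it serves to show that a certain set is dense. Moreover, the linear system (\ref{system}) below is the three-vector analogue of the one describing critical points in \cite[Section 4]{QTY}.
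\end{rem}

The same frames also dispose of the cases left over. It is shown in \cite{QTY} that $V_3(\Oc^n)\rightarrow V_1(\Oc^n)$ is not a submersion for $n\geqslant 3$, and that the equations of $V_k(\Oc^n)$ have critical points for $n\geqslant k\geqslant4$. Neither fact is a topological obstruction by itself. We add the following result, which we have not found in the literature.

\begin{thm}\label{rest}
\begin{itemize}
\item[(1)] For $3\leqslant k\leqslant n$, $\pi:V_k(\Oc^n)\rightarrow V_1(\Oc^n)$ is not a Serre fibration.
\item[(2)] For $4\leqslant k\leqslant n$, $V_k(\Oc^n)$ is not a topological manifold.
\end{itemize}
\end{thm}

Together with the result of James, this answers both questions.

\begin{cor}
Let $k\leqslant n$. Then $\pi:V_k(\Oc^n)\rightarrow V_q(\Oc^n)$, $1\leqslant q<k$, is a Serre fibration exactly when $(k,q)=(2,1)$, and $V_k(\Oc^n)$ is a manifold exactly when $k\leqslant3$.
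\end{cor}

Sections \ref{sec2} and \ref{sec3} contain the complete proofs of Theorems \ref{fiber} and \ref{omega}. They are independent of each other and use no result of \cite{QTY}. Section \ref{sec4} is a supplement, in which Theorem \ref{rest} is derived from the Borsuk--Ulam theorem and Smith theory.

\section{Proof of Theorem \ref{fiber}}\label{sec2}

Write $\Oc=\mathbb{H}\oplus\mathbb{H}$, with product $(a,b)(c,d)=(ac-\bar db,\ da+b\bar c)$. Let $e_0=1,e_1,e_2,e_3$ be the standard basis of $\mathbb{H}$, and put $e_{i+4}=(0,e_i)$. For distinct $i,j\in\{1,2,3\}$, the product formula gives
\begin{equation}\label{orth}
e_i\overline{e_j}+e_{i+4}\overline{e_{j+4}}=e_i\overline{e_j}+\overline{e_j}e_i=0.
\end{equation}
Denote the standard basis of $\Oc^n$ by $\varepsilon_1,\cdots,\varepsilon_n$, and regard $\Oc^2$ as the first two coordinates of $\Oc^n$.

\vspace{3mm}
\noindent\textbf{Theorem \ref{fiber}.}
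\emph{For $2\leqslant q<k\leqslant n$, the projection $\pi:V_k(\Oc^n)\rightarrow V_q(\Oc^n)$ does not have the path lifting property.}

\begin{proof}
For $1\leqslant t\leqslant2$, consider the unit vectors
$$\ba=\frac{(e_1,e_5)}{\sqrt2},\qquad \bb_t=\frac{(e_2,te_6)}{\sqrt{1+t^2}},\qquad \bc_t=\frac{(te_3,e_7)}{\sqrt{1+t^2}}$$
in $\Oc^2$. By (\ref{orth}), $\bb_t$ and $\bc_t$ are orthogonal for all $t$, and $\ba$ is orthogonal to $\bb_1$ and $\bc_1$. Hence
\begin{equation}\label{frame}
A=(\ba,\varepsilon_3,\cdots,\varepsilon_{k-1},\bb_1,\bc_1)\in V_k(\Oc^n),
\end{equation}
where no $\varepsilon_s$ occurs if $k=3$. Replacing $\bb_1,\bc_1$ by $\bb_t,\bc_t$ in $\pi(A)$, we get a path in $V_q(\Oc^n)$.

Suppose that this path has a lift starting at $A$. Let $x(t),y(t)$ be the first two coordinates of the first vector of the lift. This vector is orthogonal to $\bb_t$ and $\bc_t$, that is,
$$x\overline{e_2}+ty\overline{e_6}=0,\qquad tx\overline{e_3}+y\overline{e_7}=0.$$
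Thus $|x|=t|y|$ and $|y|=t|x|$, so $x(t)=y(t)=0$ for all $t>1$. This contradicts continuity, since $(x(1),y(1))=\ba\neq0$.
\end{proof}

\section{The manifold structure of $\Omega_{l,m}$}\label{sec3}

Give $\mathcal{E}=\mathrm{Span}\{E_1,\cdots,E_{m-1}\}$ the inner product for which the $E_i$ are orthonormal. Any $X,Y\in\mathcal{E}$ are skew-symmetric and satisfy $XY+YX=-2\langle X,Y\rangle I$. Therefore, for $v,w\in\R^l$,
\begin{equation}\label{cliff}
\langle Xv,Yv\rangle=\langle X,Y\rangle|v|^2,\qquad \langle Xv,Xw\rangle=|X|^2\langle v,w\rangle.
\end{equation}

\vspace{2mm}
\noindent\textbf{Theorem \ref{omega}.}
\emph{If $\Omega_{l,m}\neq\varnothing$, then it is a closed smooth submanifold of $\R^{3l}$, its dimension is $3(l-m-1)$, and its normal bundle is trivial.}

\begin{proof}
The compact set $\Omega_{l,m}$ is defined by $6+3(m-1)=3m+3$ equations. It suffices to show that their gradients are linearly independent at each of its points, for they then also frame the normal bundle.

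Write $(v_1,v_2,v_3)=(\ba,\bb,\bc)$. Up to an additive constant, a linear combination of the defining functions is
$$\tfrac12\sum_{i,j}s_{ij}\langle v_i,v_j\rangle+\langle\bb,X\bc\rangle+\langle\bc,Y\ba\rangle+\langle\ba,Z\bb\rangle,$$
with coefficients $s_{ij}=s_{ji}\in\R$ and $X,Y,Z\in\mathcal{E}$. Suppose that its gradient vanishes at a point of $\Omega_{l,m}$. The $\ba$-component of the gradient is $\sum_js_{1j}v_j+Z\bb-Y\bc$, and $Z\bb-Y\bc$ is orthogonal to $\ba,\bb,\bc$. So $s_{1j}=0$ and $Z\bb=Y\bc$. By cyclic symmetry, all $s_{ij}$ vanish and
\begin{equation}\label{system}
Z\bb=Y\bc,\qquad X\bc=Z\ba,\qquad Y\ba=X\bb.
\end{equation}
By (\ref{cliff}), $|X|=|Y|=|Z|$ and $\langle Y,Z\rangle=\langle Y\bb,Z\bb\rangle=\langle Y\bb,Y\bc\rangle=0$. Thus $Y$ and $Z$ anticommute, and cyclically so do the other two pairs. Now (\ref{system}) gives
$$XY\bc=XZ\bb=-ZX\bb=-ZY\ba=YZ\ba=YX\bc=-XY\bc.$$
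Hence $|X||Y|=|XY\bc|=0$, and so $X=Y=Z=0$.
\end{proof}

\section{The remaining cases of the two questions}\label{sec4}

Both parts of Theorem \ref{rest} come from involutions of $V_k(\Oc^n)$. For the first part we use the Borsuk--Ulam theorem, that a continuous odd map $S^d\rightarrow\R^d$ has a zero. We also use that a Serre fibration has the homotopy lifting property relative to the pair $(D^d,S^{d-1})$. Both facts can be found in \cite{Hat02}.

\vspace{3mm}
\noindent\textbf{Theorem \ref{rest} (1).}
\emph{For $3\leqslant k\leqslant n$, $\pi:V_k(\Oc^n)\rightarrow V_1(\Oc^n)$ is not a Serre fibration.}

\begin{proof}
Let $R(x_1,\cdots,x_n)=(x_1,x_2,-x_3,\cdots,-x_n)$. The involution
$$\sigma(v_1,\cdots,v_k)=(Rv_1,-Rv_2,\cdots,-Rv_{k-2},Rv_{k-1},Rv_k)$$
of $V_k(\Oc^n)$ fixes the frame $A$ in (\ref{frame}), and $\pi\sigma=R\pi$. Choose a path $\gamma:[0,1]\rightarrow V_1(\Oc^2)$ from $\bc_1$ to $\varepsilon_1$, and note that $R\gamma=\gamma$.

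Suppose that $\pi$ is a Serre fibration. Then for every $d$ there is a continuous map $H:S^d\times[0,1]\rightarrow V_k(\Oc^n)$ with
$$H(u,0)=A,\qquad \pi H(u,t)=\gamma(t),\qquad H(-u,t)=\sigma H(u,t).$$
Indeed, start from $S^{-1}=\varnothing$. Given $H$ on the equator $S^{d-1}$, extend it over the upper hemisphere by relative homotopy lifting, and then over the lower hemisphere by the third formula.

Take $d=16(n-2)$, and write $H(u,1)=(v_1,\cdots,v_{k-1},\varepsilon_1)$. The last $n-2$ coordinates of $v_1$ and $v_{k-1}$ define an odd map $S^d\rightarrow\Oc^{2(n-2)}=\R^d$. At a zero of this map, $v_1$ and $v_{k-1}$ lie in $\Oc^2$. Being orthogonal to $\varepsilon_1$, they have the form $(0,x)$ and $(0,y)$ with $|x|=|y|=1$. Then $\langle v_1,v_{k-1}\rangle_{\Oc}=x\overline y\neq0$, a contradiction.
\end{proof}

For the second part we use the local form of Smith's theorem (see \cite[Chapter V]{Bor60}): each component of the fixed set of a continuous involution of a mod $2$ cohomology manifold is again a mod $2$ cohomology manifold. By iteration, it has the following consequence.

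\vspace{2mm}
\noindent\textbf{(S)} \emph{Let $P$ be the common fixed set of finitely many commuting continuous involutions of a topological manifold. If $p\in P$ has a polyhedral neighborhood in $P$, then $H_*(P,P\setminus\{p\};\mathbb{Z}_2)$ has total dimension one.}

\vspace{3mm}
\noindent\textbf{Theorem \ref{rest} (2).}
\emph{For $4\leqslant k\leqslant n$, $V_k(\Oc^n)$ is not a topological manifold.}

\begin{proof}
We view a frame as a $k\times n$ matrix $(v_{rs})$ with rows $v_r$, and construct two families of involutions.

Identify $\{0,\cdots,7\}$ with $\mathbb{Z}_2^3$ by binary digits, and write $\oplus$ for the addition. Since $e_\alpha e_\beta=\pm e_{\alpha\oplus\beta}$, each character $\chi:\mathbb{Z}_2^3\rightarrow\{\pm1\}$ defines an automorphism $g_\chi(e_\alpha)=\chi(\alpha)e_\alpha$ of $\Oc$. Put $\alpha_r=r$ for $r\leqslant3$ and $\alpha_r=0$ otherwise. Put $\beta_2=4$ and $\beta_s=0$ otherwise. The first family consists of the maps
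$$v_{rs}\mapsto\chi(\alpha_r)\chi(\beta_s)\,g_\chi(v_{rs}).$$
The second family has one member for each $s=4,\cdots,n$. It changes the sign of column $s$ and, if $s<k$, also that of row $s+1$. All these maps preserve $V_k(\Oc^n)$ and commute with each other. Let $P$ be their common fixed set.

A frame is fixed by the first family exactly when $v_{rs}\in\R e_{\alpha_r\oplus\beta_s}$ for all $r,s$. It is fixed by the second exactly when its first four rows are supported in the first three columns, and each row $r\geqslant5$ is supported in column $r-1$. Thus $P$ consists of the frames with $v_r=\pm\varepsilon_{r-1}$ for $r\geqslant5$ and
$$v_r=(x_rp_r,\ y_rp_r',\ z_rp_r,\ 0,\cdots,0),\qquad (x_r,y_r,z_r)\in S^2,\quad r=1,\cdots,4,$$
where $(p_r,p_r')=(e_r,e_{r+4})$ for $r\leqslant3$ and $(p_4,p_4')=(1,-e_4)$. By (\ref{orth}) and $e_{r+4}e_4=-e_r$, we have $p_r'\overline{p_s'}=-p_r\overline{p_s}$ for $r\neq s$. So the orthogonality conditions are
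$$x_rx_s-y_ry_s+z_rz_s=0,\qquad 1\leqslant r<s\leqslant4.$$

Consider the open set $U\subset P$ on which $v_r=\varepsilon_{r-1}$ for $r\geqslant5$, while $x_r>|z_r|$ and $y_r>0$ for $r\leqslant4$. In the coordinates $\eta_r=y_r/x_r>0$ and $\zeta_r=z_r/x_r\in(-1,1)$, it is given by
$$\eta_r\eta_s=\mu_{rs}:=1+\zeta_r\zeta_s,\qquad 1\leqslant r<s\leqslant4.$$
These equations have a positive solution $\eta$ if and only if $\mu_{12}\mu_{34}=\mu_{13}\mu_{24}=\mu_{14}\mu_{23}$. The solution is then unique and continuous in $\zeta$, namely $\eta_1=\sqrt{\mu_{12}\mu_{13}/\mu_{23}}$ and $\eta_s=\mu_{1s}/\eta_1$ for $s>1$. The solvability condition factors as
$$(\zeta_1-\zeta_4)(\zeta_2-\zeta_3)=0,\qquad(\zeta_1-\zeta_2)(\zeta_3-\zeta_4)=0,$$
which says that three of the four numbers $\zeta_r$ coincide.

Hence $U$ is homeomorphic to a neighborhood of $0$ in a union of four planes in $\R^4$, any two of which meet in the diagonal line. This union is the product of $\R$ with eight half-lines joined at their origin, so its local homology at $0$ is $\mathbb{Z}_2^7$ in degree $2$. By (S), $V_k(\Oc^n)$ is not a topological manifold.
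\end{proof}

\end{document}
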